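\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4,parskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\ia}{\mathfrak a}
\newcommand{\iA}{\mathfrak A}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
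\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{CM newforms and bounded families of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a bounded family of Calabi--Yau varieties of dimension at least 3. If the holomorphic form of a member has complex multiplication by an imaginary quadratic field, we prove that its field of moduli generates the Hilbert class field up to bounded index, subject to a condition at one auxiliary prime. We deduce that in weight 4, and in every odd weight from 5 on, no bounded family realises all CM newforms with rational coefficients over number fields. Thus the question of Mazur and van Straten has a negative answer over number fields if Calabi--Yau threefolds are bounded. For fibred threefolds this holds unconditionally.
\end{abstract}

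\section*{Introduction}

Mazur and van Straten asked whether every newform of weight $k$ with rational coefficients is realised by a Calabi--Yau variety of dimension $k-1$ over $\Q$. The most systematic evidence concerns forms with complex multiplication (CM). Sch\"utt \cite{S1} matched their twist classes with the imaginary quadratic fields whose class group is killed by $k-1$. Under the extended Riemann hypothesis this leaves a finite list in each weight. Elkies and Sch\"utt \cite{ES} realised all known forms of weight 3. Cynk and Sch\"utt \cite{CS} realised the known CM forms of weight 4, except those for $\Q(\sqrt{-4027})$, whose class group is $(\Z/3)^2$.

One would expect a general construction behind these results to work over number fields, as the theory of CM elliptic curves does in weight 2. We show that no such construction can stay within a bounded family.

\textbf{Theorem \ref{Thm:neg}}\\
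{\sl Let $k=4$, or let $k\geq5$ be odd, and fix $\delta>0$. For infinitely many imaginary quadratic fields $K$ there are a number field $F$ and a newform over $F$ of weight $k$, with rational coefficients and CM by $K$, which is not realised by any Calabi--Yau variety over $F$ of degree at most $\delta$.}

The obstruction is an analogue of the first main theorem of complex multiplication (Thm.~\ref{Thm:class}). The field of moduli of the variety has to generate nearly all of the Hilbert class field of $K$, whereas the newform exists over a much smaller field. This is a theorem about arbitrary families, which need not be related to abelian varieties or K3 surfaces. Its proof uses no Riemann hypothesis. It does not decide the original question over $\Q$, and we cannot remove the bound on the degree.

The closest earlier results are those of Shafarevich \cite{Sh} and Sch\"utt \cite{S2} on fields of definition of singular K3 surfaces. Moore \cite{Moore} proposed a link between class fields and Calabi--Yau threefolds, and Lam and Tripathy \cite{LT} studied his attractor points assuming the Zilber--Pink conjecture. Our use of Frobenius at a fixed prime follows the ideas of Raynaud \cite{Ra} and Buium \cite{Bu} for torsion points, and of Moonen \cite{Moonen} for canonical lifts of abelian varieties.

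The paper is arranged as follows. Sections \ref{s:def} and \ref{s:results} contain the definitions and the results. Sections \ref{s:space} to \ref{s:three} prove Theorem \ref{Thm:class}. In Section \ref{s:real} we return to geometric realisations and to $\Q(\sqrt{-4027})$.

\section{Hecke characters and Calabi--Yau varieties}
\label{s:def}

All number fields lie in $\Qb\subset\C$. Let $K$ be an imaginary quadratic field with Hilbert class field $H_K$. We identify $\Gal(H_K/K)$ with the class group $\Cl(K)$.

A \emph{Hecke character of type $n$} of a number field $L\supset K$ will mean a homomorphism $\psi$ from the ideals of $L$ prime to some modulus $\mathfrak m$ to $K^*$, such that
\[
\psi(\alpha\OO_L)=N_{L/K}(\alpha)^n\qquad\text{for }\alpha\equiv1 \bmod\mathfrak m.
\]
Then $\psi(\iA)$ generates $(N_{L/K}\iA)^n$. For each prime $p$ we obtain a representation $\psi_p$ of $\Gal(\Qb/L)$ on $K\otimes\Q_p$, in which the geometric Frobenius at $\mathfrak P$ acts by $\psi(\mathfrak P)$.

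Suppose that $L$ is stable under complex conjugation and that $\psi(\bar\iA)=\overline{\psi(\iA)}$. Put $F=L\cap\R$. Automorphic induction gives a cuspidal newform $f_\psi$ on $\mathrm{GL}_2/F$ of parallel weight $n+1$ with CM by $K$. Its coefficients at good primes are $0$ or $\psi(\mathfrak P)+\overline{\psi(\mathfrak P)}$, so they are rational. For $F=\Q$ these are the forms of \cite{S1}.

\begin{Lemma}\label{Lem:forms}
Assume $\OO_K^*=\{\pm1\}$. Let $L\subset H_K$ be the fixed field of the $n$-torsion subgroup $\Cl(K)[n]$. Then there is a newform $f_\psi$ of weight $n+1$ with rational coefficients over $F=L\cap\R$.
\end{Lemma}

\begin{proof}
The field $L$ is Galois over $\Q$, and norms of its ideals have class in $\Cl(K)[n]$.

For even $n$ we argue as in \cite{S1}. Choose a basis $\ia_i$ of $\Cl(K)[n]$, with orders $n_i$ and $\ia_i^{n_i}=(\alpha_i)$. Define $\psi_0$ by $\psi_0((\alpha))=\alpha^n$ and $\psi_0(\ia_i)=\alpha_i^{n/n_i}$. Since $\psi_0(\ia)\psi_0(\bar\ia)=(N\ia)^n$, it commutes with conjugation. Take $\psi=\psi_0\circ N_{L/K}$.

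For odd $n$ the degree $m=[H_K:L]$ is odd. An elliptic curve over $H_K\cap\R$ with CM by $\OO_K$ gives a character $\psi_1$ of $H_K$ of type 1 which commutes with conjugation. Let $\psi(\iA)$ be the unique generator of $(N_{L/K}\iA)^n$ whose $m$-th power is $\psi_1(\iA\OO_{H_K})^n$.
\end{proof}

From now on $n\geq3$. A \emph{Calabi--Yau $n$-fold} is a smooth projective geometrically connected variety $X$ of dimension $n$ with trivial canonical bundle and $H^i(X,\OO_X)=0$ for $0<i<n$. Its \emph{degree} is the least top self-intersection of an ample divisor over $\Qb$. By Matsusaka's theorem, a set of such varieties is bounded exactly when their degrees are. The \emph{field of moduli} $F_X$ is the fixed field of $\{\tau\in\Gal(\Qb/\Q):X^\tau\cong X\}$. It lies in every field of definition.

\begin{Definition}\label{Def:CM}
A Calabi--Yau $n$-fold $X$ over $\Qb$ has \emph{CM by $K$} if
\begin{itemize}
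\item[(i)] the line $H^{n,0}(X)$ is spanned by a class in $H^n(X(\C),K)$, and
\item[(ii)] over some number field $L\supset K$ there are a model of $X$ and a Hecke character $\psi$ of type $n$ such that $\psi_p\subset H^n_{\text{\'et}}(X,\Q_p)$ for all $p$.
\end{itemize}
\end{Definition}

No condition is put on the rest of $H^n(X)$. We say that $X/F$ \emph{realises} $f_\psi$ if $H^n(X)$ contains the Hodge structure and the Galois representations of the rank two motive of $f_\psi$. That Hodge structure has type $(n,0)+(0,n)$ and endomorphism field $K$. Hence such an $X$ has CM by $K$.

\section{Formulation of the results}
\label{s:results}

\begin{Theorem}\label{Thm:neg}
Let $k=4$, or let $k\geq5$ be odd, and fix $\delta>0$. For infinitely many imaginary quadratic fields $K$ there are a number field $F$ and a newform over $F$ of weight $k$, with rational coefficients and CM by $K$, which is not realised by any Calabi--Yau variety over $F$ of degree at most $\delta$.

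In fact no Calabi--Yau $(k-1)$-fold of degree at most $\delta$ with CM by $K$ has its field of moduli in $F$.
\end{Theorem}

The forms are those of Lemma \ref{Lem:forms}. For them the last assertion has no counterpart in weights 2 and 3. In weight 2 we have $F=\Q(j(\OO_K))$. In weight 3, an ideal class acts on the transcendental lattice of a singular K3 surface through its square (cf.~\cite{S2}), so the surface attached to the principal form has its field of moduli in $F$.

A threefold is \emph{fibred} if it has a surjective morphism with connected fibres to a normal curve or surface. Fibred Calabi--Yau threefolds are bounded. This is proved in \cite{FHS} for elliptic fibrations and in the preprint \cite{EFGMS} in general.

\begin{Corollary}
For infinitely many $K$, some newform of weight 4 over a number field, with rational coefficients and CM by $K$, is not realised by any fibred Calabi--Yau threefold. If Calabi--Yau threefolds are bounded, the word ``fibred'' can be omitted.
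\end{Corollary}

We shall derive Theorem \ref{Thm:neg} from a bound for the index
\[
i(X)=[H_K:H_K\cap KF_X].
\]

\begin{Theorem}\label{Thm:class}
Fix $n\geq3$ and $\delta>0$. For every sufficiently large prime $p$ there is a constant $c$ with the following property. Let $X$ be a Calabi--Yau $n$-fold of degree at most $\delta$ with CM by $K$. Assume that $p$ splits in $K$ and is unramified in $F_X$. Then:
\begin{itemize}
\item[(a)] $i(X)\leq c$.
\item[(b)] If $n=3$, $F_X\subset H_K$ and $|\mathrm{disc}\,K|>c$, then $81\nmid i(X)$.
\end{itemize}
\end{Theorem}

The absolute constant in (b) is needed because the 3-rank of $\Cl(K)$ is not known to be unbounded.

For the proof we take the Zariski closure $Z$ of a sequence of counterexamples in a parameter space (Sect.~\ref{s:space}). Frobenius at $p$ forces the period image of $Z$ to contain rational curves (Sect.~\ref{s:frob}). By the Ax--Schanuel theorem, the monodromy group of $Z$ then has a Hermitian factor (Sect.~\ref{s:herm}). The reciprocity law on the corresponding Shimura variety bounds $i(X)$ (Sect.~\ref{s:gal}, \ref{s:three}).

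\section{The parameter space}
\label{s:space}

\begin{Lemma}\label{Lem:space}
There are a number field $E$, a smooth $E$-variety $S$, possibly disconnected, and a smooth projective family $\XX\to S$ of Calabi--Yau $n$-folds with the following properties.
\begin{itemize}
\item[(i)] Every Calabi--Yau $n$-fold over $\Qb$ of degree at most $\delta$ is a fibre.
\item[(ii)] The Kodaira--Spencer map is injective at every point.
\item[(iii)] $S$ is open in $\bar S\setminus D$, where $\bar S$ is smooth and projective and $D$ has simple normal crossings. There is a flat projective morphism $\YY\to\bar S$ with reduced fibres, log smooth for $D$ and its preimage, and a morphism $\YY|_S\to\XX$ which is birational on each fibre.
\end{itemize}
\end{Lemma}

\begin{proof}
Polarised Calabi--Yau $n$-folds of degree at most $\delta$ form a Deligne--Mumford stack of finite type (cf.~\cite{Vi}). The smooth strata of an \'etale atlas satisfy (i) and (ii). Weak semistable reduction \cite[Thm.~0.3]{AK} gives (iii) on a finite \'etale cover of a dense open subset. We repeat this on the complement and conclude by Noetherian induction.
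\end{proof}

For $x\in S(\C)$ write $\omega_x=H^{n,0}(\XX_x)$ and
\[
P_x=\{a\in H^n(\XX_x,\Z)/\text{torsion}:\ a\cup H^2(\XX_x,\Q)=0\}.
\]
As $H^2$ has type $(1,1)$, this is a variation of Hodge structure containing $\omega_x$. It is polarised by the cup product and depends on no ample class. Parallel transport of $\omega$ to $x$ defines a germ
\[
\Phi_x:(S,x)\to\PP(P_x\otimes\C).
\]
It is an immersion, by (ii) and the local Torelli theorem. Its formal completion is defined algebraically by the Gauss--Manin connection.

Let $\mathcal R$ be the set of triples $(x,x',\gamma)$ where $\gamma:P_x\to P_{x'}$ is a Hodge isometry. By \cite{CDK}, integral Hodge classes of bounded norm in a polarised variation are parametrised by an algebraic variety which is finite over the base. Hence $\mathcal R$ is a variety, finite over $S\times S$.

\begin{Lemma}\label{Lem:R}
Both projections $\mathcal R\to S$ are quasi-finite. Hence there is an integer $B$ such that every $x\in S(\Qb)$ has at most $B$ conjugates over $EF_{\XX_x}$.
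\end{Lemma}

\begin{proof}
On a curve in the fibre over $x$, the point $x'$ would move while $\omega_{x'}=\gamma\omega_x$ is flat. This is impossible because $\Phi$ is an immersion. The same holds for the other projection. So the fibres have bounded size. Each conjugate $x'$ of $x$ over $EF_{\XX_x}$ satisfies $\XX_{x'}\cong\XX_x$ and gives a point in the fibre over $x$.
\end{proof}

Put $e=B!$, and let $b$ be the maximum of the Betti numbers $b_n(\YY_x)$, $x\in S(\C)$. We fix a prime $p>2be+1$ which is unramified in $E$. We also take $p$ so large that the data of Lemma \ref{Lem:space}(iii) extend over $\OO_E\otimes\Z_{(p)}$ with the same properties, and with locally free logarithmic Hodge and de Rham cohomology.

Call $x\in S(\Qb)$ a \emph{split point} if $\XX_x$ has CM by a field $K_x$ in which $p$ splits, and $p$ is unramified in $F_x=F_{\XX_x}$. We write $i(x)=i(\XX_x)$.

\begin{Proposition}\label{Prop:Z}
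Let $Z\subset S_{\Qb}$ be smooth, irreducible, locally closed and of positive dimension. Let $\Sigma\subset Z$ be a Zariski dense set of split points with pairwise distinct fields $K_x$. After removing a proper closed subset of $Z$, the following holds:
\begin{itemize}
\item[(a)] $i(x)$ is bounded on $\Sigma$.
\item[(b)] If $n=3$, $x\in\Sigma$ and $F_x\subset H_{K_x}$, then $81\nmid i(x)$.
\end{itemize}
\end{Proposition}

This implies Theorem \ref{Thm:class}. Indeed, if the theorem fails, there is a sequence of split points with distinct fields $K_x$ on which either $i(x)\to\infty$, or (b) fails throughout. The smooth locus of a positive-dimensional component of its Zariski closure contradicts the proposition. We keep $Z$ and $\Sigma$ fixed until the end of Section \ref{s:three}.

\section{Frobenius at a split prime}
\label{s:frob}

Fix an embedding $\Qb\to\overline{\Q}_p$, and let $\F_q$ be the residue field of $E$ at the resulting place. Put $k_0=W(\F_q)[1/p](\pi)$ with $\pi^e=p$. Let $M$ be the completed maximal unramified extension of $k_0$, with Frobenius $\sigma$ over $k_0$. By Lemma \ref{Lem:R}, a split point is defined over an extension of $\Q_p^{\rm nr}$ of degree at most $B<p$. This extension is tame, so the point lies in $S(M)$.

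Let $(\HH,\nabla)$ be the $n$-th logarithmic de Rham cohomology of $\YY/\bar S$. Over $S$ it contains that of $\XX$ as a summand, and $\Fil^n\HH$ is the line bundle $\omega$.

\subsection{Points of bad reduction}

A split point may reduce into $D$. We first show that the line $\omega_x$ is not affected by the degeneration.

A \emph{chart} is a $p$-adic formal open subset $\mathrm{Spf}\,R$ of $\bar S$ over $W(\F_q)$ on which $\HH$ is free, with \'etale coordinates $t_i$ such that $D$ is given by $t_1\cdots t_r=0$. Here $r=0$ is allowed. Its \emph{core} is $\mathrm{Spf}\,R_0$ with $R_0=R/(t_1,\dots,t_r)$. The coordinates identify the completion of $R$ along the core with $R_0[[t_1,\dots,t_r]]$. They also identify the $k_0$-affinoid
\[
U=\{|t_i|\leq|\pi|\text{ for }i\leq r\}
\]
with the product of a polydisc and the generic fibre $U^0$ of the core. Let $\rho:U\to U^0$ be the projection. Finitely many cores cover the special fibre, so finitely many such $U$ cover $\bar S(M)$.

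Let $\Fr$ be the Frobenius lift $t_i\mapsto t_i^q$, and define affinoids
\[
U_m=\{(x_0,\dots,x_m)\in U^{m+1}:\ x_{j+1}\equiv\Fr(x_j)\bmod\pi\}.
\]
For $x\in U(M)$, the point $\underline x=(x,\sigma x,\dots,\sigma^mx)$ lies in $U_m$. We normalise slopes so that $q$ has slope 1.

\begin{Lemma}\label{Lem:tube}
There are a $\nabla$-stable subbundle $\HH'\subset\HH|_U$ and a horizontal analytic isomorphism $\Theta(x_0,x_1):\HH'_{x_1}\to\HH'_{x_0}$ on $U_1$ with the following property. For a split point $x\in U(M)$, the $\sigma$-linear operator
\[
\varphi_x=\Theta(x,\sigma x)\circ\sigma\quad\text{on }\HH'_x
\]
has slopes in $[0,n]$ with denominators at most $b$, and its part of slope $n$ is $\omega_x$.
\end{Lemma}

\begin{proof}
\emph{Construction.} The morphism $\YY\to\bar S$ is saturated, so its reduction is of Cartier type. Log crystalline cohomology gives a horizontal map $\varphi:\Fr^*\HH\to\HH$, which is invertible after inverting $p$ \cite[\S2]{HK}. The restriction $\HH^0$ to the core carries a connection $\nabla^0$ without poles, a Frobenius $\varphi^0$, and commuting horizontal nilpotent residues $N_1,\dots,N_r$. They satisfy $N_i\varphi^0=q\varphi^0N_i$.

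Let $\theta=\sum_{i\leq r}t_i\partial/\partial t_i$. Write the matrix of $\nabla_\theta$ as $A=\sum A_j$, with $A_j$ homogeneous of degree $j$ in $t_1,\dots,t_r$. We seek a change of basis $G=1+\sum_{j\geq1}G_j$ which turns $A$ into $A_0$. This amounts to
\[
(j+\mathrm{ad}\,A_0)\,G_j=-\sum_{i\geq1}A_iG_{j-i},\qquad G_0=1.
\]
Since $(\mathrm{ad}\,A_0)^{2b}=0$, there is a unique solution, and $(j!)^{2b}G_j$ is integral. As $2b/(p-1)<1/e$, the series converges on $U$ to an invertible matrix.

The new basis spans the generalised kernel of $\nabla_\theta$ over $R_0[1/p]$. This module is stable under $\varphi$ and under $\nabla$ along the logarithmic coordinate fields. Therefore
\[
\HH|_U=\rho^*\HH^0,\qquad\nabla=\rho^*\nabla^0+\sum N_i\,\frac{dt_i}{t_i},\qquad\varphi=\rho^*\varphi^0.
\]
Put $\HH'=\rho^*\bigcap_i\ker N_i$. Define $\Theta(x_0,x_1)$ as the Taylor isomorphism of $\nabla^0$ from $\rho(x_1)$ to $\rho(\Fr x_0)$, followed by $\varphi^0$. The Taylor series converges on $U_1$ because $\nabla^0$ is integral and $e<p-1$.

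\emph{Split points.} A split point $x$ is defined over a finite unramified extension of $k_0$. It extends to an integral point, and the pull-back of $\YY$ is projective, vertical, log smooth and of Cartier type. For such families the semistable comparison theorem holds \cite{Ni}. It identifies $D_{\rm st}$ of $H^n_{\text{\'et}}(\YY_x,\Q_p)$ with the Hyodo--Kato cohomology, filtered through the Hyodo--Kato isomorphism for $\pi$. By base change, the Hyodo--Kato cohomology is the fibre $\HH^0_y$ with Frobenius $\varphi^0$. Here $y$ is the Teichm\"uller lift in the core of the reduction of $x$.

Weak admissibility and $h^{n,0}=1$ show that the slopes lie in $[0,n]$, and that slope $n$ occurs at most once. Their denominators are at most $b$. Let $\p$ be the prime of $K_x$ given by our embedding. After a finite extension, the $\p$-component of $\psi_p$ is a crystalline character. Its filtered module is a line of slope $n$ with filtration jump $n$. Hence the slope $n$ part of $\HH^0_y$ is a line $\ell$, and the Hyodo--Kato isomorphism sends $\ell$ to $\omega_x$.

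A suitable linear power $(\varphi^0)^a$ acts on $\ell$ by a value $\alpha$ of $\psi$ which generates a power of $\p$. If $N_i\ell\neq0$, then $\alpha/q^a$ is also an eigenvalue. But $\alpha/q^a$ is not integral at $\bar\p$, whereas all Frobenius eigenvalues on Hyodo--Kato cohomology are algebraic integers. For the latter fact, reduce to the semistable case by an alteration, and use the weight spectral sequence \cite{Mk} together with \cite{KM}. Thus $N_i\ell=0$ for all $i$, that is, $\ell\subset\HH'_y$.

Finally, recall the construction of the Hyodo--Kato isomorphism (\cite[\S5]{HK}, \cite[\S4.4]{Ts}). One lifts $x$ to a path $u\mapsto\tilde x(u)$, given by power series over the Witt vectors, with $\tilde x(0)=y$ and $\tilde x(\pi)=x$. One then evaluates at $u=\pi$ the unique section of $\tilde x^*\HH\to\HH^0_y$ which is compatible with Frobenius and monodromy. On $\HH'$ the residues vanish, so this section is parallel transport for $\nabla^0$. As $\varphi^0$ is horizontal, it carries $\varphi^0\otimes\sigma$ to $\varphi_x$. This proves the lemma.
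\end{proof}

\subsection{Rational curves in the period image}

Call a point $x\in Z$ \emph{ruled} if, over some extension field, there is a polynomial $c(t)\in\HH_x[t]$ of degree at most $nb$ such that $c(0)$ spans $\omega_x$, $c'(0)\notin\omega_x$, and the formal curve $[c(t)]$ lies in the formal germ $\Phi_x(Z)$.

\begin{Proposition}\label{Prop:ruled}
The ruled points contain a dense open subset of $Z$.
\end{Proposition}

\begin{proof}
The pairs $(x,c)$ with the stated conditions on $c(0)$ and $c'(0)$ form a variety over $\Qb$. Containment of $[c(t)]$ in $\Phi_x(Z)$ to a given order is a closed condition, since the Gauss--Manin connection is algebraic and $\Phi_x$ is an immersion (compare \cite{Ur}). So the ruled points form a constructible set, and it suffices to prove that they are dense.

Suppose not. Then there is an infinite set $\Sigma'\subset\Sigma$ of points which are not ruled. We may assume that $\Sigma'$ lies in one affinoid $U$, and avoids the other conjugates over $E$ of the closure of $Z$. Choose a non-principal ultrafilter on $\Sigma'$; the words ``almost all'' will refer to it.

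The functions on $U_m$ which vanish at $\underline x$ for almost all $x$ form a prime ideal. Let $Y_m\subset U_m$ be the integral $k_0$-affinoid which it defines. Affinoid algebras are Noetherian, so almost all $\underline x$ are smooth points of $Y_m$. There are infinitely many such points, so $\dim Y_m\geq1$. A function $g$ over $k_0$ satisfies $g(\sigma\underline x)=\sigma g(\underline x)$. Hence omitting either the first or the last coordinate maps $Y_{m+1}$ to $Y_m$.

By Lemma \ref{Lem:tube}, the closed conditions
\[
\omega_{x_j}\subset\HH'_{x_j},\qquad\Theta(x_j,x_{j+1})\,\omega_{x_{j+1}}=\omega_{x_j}
\]
hold at every $\underline x$, and therefore on $Y_m$. Since $\HH'$ and $\Theta$ are horizontal, we obtain
\begin{equation}\label{eq:rel}
\Phi_{\sigma^jx}(x_j)=\Theta(\sigma^jx,\sigma^{j+1}x)\,\Phi_{\sigma^{j+1}x}(x_{j+1})
\end{equation}
on the formal neighbourhood of $\underline x$ in $Y_m$. The maps $\Phi$ are immersions, so by (\ref{eq:rel}) a tangent vector to $Y_m$ is determined by its first component. Thus, for almost all $x$, the map $\Phi_x(x_0)$ embeds this neighbourhood as a smooth formal germ
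\[
Q_m(x)\subset\PP(\HH'_x),\qquad\dim Q_m(x)=\dim Y_m.
\]
It lies in $\Phi_x(Z)$, because the equations over $E$ of $Z$ vanish on $Y_m$.

The two maps $Y_{m+1}\to Y_m$ and (\ref{eq:rel}) give
\[
Q_{m+1}(x)\subset Q_m(x)\cap\varphi_xQ_m(x).
\]
So $\dim Y_m$ is non-increasing. Choose $m$ with $\dim Y_{m+1}=\dim Y_m$. For almost all $x$, the three germs are smooth of the same dimension and hence coincide. We have found a point $x\in\Sigma'$ and a smooth germ $Q\subset\Phi_x(Z)$ of positive dimension with $\varphi_xQ=Q$.

Remove from $\PP(\HH'_x)$ the hyperplane of slopes less than $n$. What remains is a vector space with origin $\omega_x$. Its linear forms are graded by slopes, which lie in $[1/b,n]$ by Lemma \ref{Lem:tube}. The ideal of $Q$ is stable under Frobenius, so it is homogeneous modulo every power of the maximal ideal.

Choose homogeneous linear forms $z_1,\dots,z_d$ which are coordinates on $Q$. All weights are positive. So each homogeneous linear form restricts on $Q$ to a weighted homogeneous polynomial in the $z_i$, of degree at most $nb$. The $z_1$-axis of $Q$ now shows that $x$ is ruled, a contradiction.
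\end{proof}

\section{Hermitian factors}
\label{s:herm}

Let $\g\subset\End(P_\Q)$ be the Lie algebra of the algebraic monodromy group of $P|_Z$. We recall three facts, valid for any polarised integral variation on a smooth variety \cite{An}. The algebra $\g$ is semisimple. It is normalised by the generic Mumford--Tate group. On the universal cover, the Hodge filtration stays in one orbit $\check{\mathcal D}$ of the connected complex monodromy group, and $\check{\mathcal D}$ is projective.

We also need the Ax--Schanuel theorem of Bakker and Tsimerman \cite[Thm.~1.1]{BT}. Let $Y$ be a smooth variety with such a variation, and let $V\subset Y\times\check{\mathcal D}$ be algebraic. Consider a component of the intersection of $V$ with the graph of the multivalued period map. If its dimension exceeds $\dim Y-\mathrm{codim}\,V$, then its projection to $Y$ is not Zariski dense.

Call a $\Q$-simple ideal $\g_1\subset\g$ \emph{Hermitian} if
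\[
0\neq\g_1\,\omega\subset\Fil^{n-1}.
\]
This condition is the same at all points of $\check{\mathcal D}$.

\begin{Lemma}
The algebra $\g$ has a Hermitian ideal.
\end{Lemma}

\begin{proof}
By Proposition \ref{Prop:ruled}, some Hodge generic point $z\in Z(\C)$ is ruled. Thus $\Phi_z(Z)$ contains a smooth germ of an algebraic curve $C$. Let $Y$ be the smooth locus of the Zariski closure of the preimage of this germ. Since the closure of $Y$ contains $z$, the generic Mumford--Tate groups of $Y$ and $Z$ agree. Hence the monodromy algebra $\g_Y$ is an ideal of $\g$.

Let $O$ be the orbit of $\omega$ under the connected monodromy group of $Y$. It is the image of $\check{\mathcal D}_Y$, so it is projective. It contains $\Phi(Y)$ and therefore $C$. Let $V\subset Y\times\check{\mathcal D}_Y$ be the preimage of $C$; it has codimension $\dim O-1$. Its intersection with the graph contains a curve with Zariski dense projection. By Ax--Schanuel,
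\[
1\leq\dim Y-(\dim O-1).
\]
So the immersion $\Phi:Y\to O$ is a local isomorphism. Griffiths transversality now gives $0\neq\g_Y\omega\subset\Fil^{n-1}$, and some simple factor of $\g_Y$ is Hermitian.
\end{proof}

\begin{Lemma}\label{Lem:herm}
Let $\h$ be a non-zero sum of Hermitian ideals, and let $x\in\Sigma$. Then the Hodge decomposition at $x$ has the form
\[
\h_\C=\h^{-1,1}\oplus\h^{0,0}\oplus\h^{1,-1}
\]
and is defined over $K_x$. Each simple factor of $\h_\C$ moves $\omega_x$ and meets $\h^{1,-1}$.
\end{Lemma}

\begin{proof}
The plane $\omega_x\oplus\bar\omega_x$ is defined over $\Q$. The complex simple factors of a Hermitian ideal are Galois conjugate, so none of them kills this plane. Each factor $\s$ is stable under the Weil operator. This operator is a Cartan involution, so $\s$ is also stable under complex conjugation. Hence $\s$ does not kill $\omega_x$. Being simple, it does not stabilise the line $\omega_x$ either.

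The stabiliser of this line contains the parabolic subalgebra $\Fil^0\s$. It also contains $\s^{-i,i}$ for $i\geq2$, since $\s\,\omega_x\subset\Fil^{n-1}$. If one of these spaces were non-zero, the stabiliser would contain a Borel subalgebra and a lowest root vector. These generate $\s$, which is impossible.

So $\s$ has exactly the three stated types, and $\Fil^0\s$ is a maximal parabolic subalgebra. It follows that $\Fil^0\h$ is the stabiliser of $\omega_x$, and hence defined over $K_x$. Its nilradical $\h^{1,-1}$, the conjugate $\h^{-1,1}$ and $\h^{0,0}=\Fil^0\h\cap\overline{\Fil^0\h}$ are then defined over $K_x$ too.
\end{proof}

\section{The Galois action}
\label{s:gal}

In this section we prove Proposition \ref{Prop:Z}(a). Let $\h$ be a non-zero sum of Hermitian ideals which is \emph{canonical}. By this we mean that it is preserved by all Hodge isometries between fibres of $P$ which preserve $\g$, and by monodromy. The sum of all Hermitian ideals is an example. Put $\h_\Z=\h\cap\End(P)$ and $\hat\h=\h_\Z\otimes\hat\Z$. The Killing form polarises this variation.

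Let $\mathbf G=\mathrm{Aut}(\h)^0$. By Lemma \ref{Lem:herm}, the Hodge structures on $\h$ define a Shimura datum for $\mathbf G$. For $x\in\Sigma$ and $K=K_x$, the Mumford--Tate group of $\h_x$ is the torus $T$ of norm one elements of $K$. An element $t\in T$ acts on the three Hodge components by $t^{-1}$, $1$ and $t$. For a finite id\`ele $s$ of $K$ we put $r(s)=s/\bar s\in T(\mathbb A_f)$.

\begin{Lemma}\label{Lem:rec}
There is a Galois number field $E_1$ such that the following holds for all $x\in\Sigma$ outside a proper closed subset. Let $\tau\in\Gal(\Qb/E_1KF_x)$, and let the id\`ele $s$ correspond to $\tau|_{K^{\rm ab}}$. Then there is a rational Hodge isometry $z$ of $\h_x$ with
\begin{equation}\label{eq:pair}
z\,\hat\h_x=r(s)\,\hat\h_x.
\end{equation}
\end{Lemma}

\begin{proof}
Choose a neat level which stabilises $\hat\h$. A finite \'etale cover $Z'$ of $Z$ has a period map to the Shimura variety of this level, and this map is algebraic \cite{Bo}. It sends the dense set of $\Qb$-points over $\Sigma$ to special points, so it is defined over $\Qb$. Choose $E_1\supset E$ containing the reflex field, such that $Z'\to Z$ and the period map are defined over $E_1$.

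Let $[h,1]$ be the image of a point above $x$. The reciprocity law for special points \cite[2.2]{De} says, for the appropriate normalisation of the Artin map, that $\tau[h,1]=[h,r(s)]$. Hence the polarised Hodge structure $\h_{\Z,\tau x}$ is isomorphic to $\h_x\cap r(s)\hat\h_x$. It remains to identify it with $\h_{\Z,x}$.

Since $\tau$ fixes $F_x$, there is a point $(x,\tau x,\gamma)$ in the part $\mathcal R_Z$ of $\mathcal R$ over $Z\times Z$. Remove from $Z$ the closures of the images of those components of $\mathcal R_Z$ which do not dominate the first factor. Our point then lies on a component $\mathcal R'$ which does. By Lemma \ref{Lem:R} we have $\dim\mathcal R'=\dim Z$, and $\mathcal R'$ dominates the second factor as well.

On a resolution of $\mathcal R'$, the isometry $\gamma$ identifies the two pull-backs of $P$. Under either projection, the fundamental group has image of finite index in $\pi_1(Z)$. So $\gamma$ carries $\g_x$ to $\g_{\tau x}$. Since $\h$ is canonical, it carries $\h_{\Z,x}$ to $\h_{\Z,\tau x}$.
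\end{proof}

Hodge isometries commute with $T$, so the pairs $(z,s)$ satisfying (\ref{eq:pair}) form a group $\mathcal G$. Let $A_x\subset\Cl(K)$ be the group of ideal classes of the id\`eles $s$ which occur. By Lemma \ref{Lem:rec}, it contains the image of $\Gal(\Qb/E_1KF_x)$. Therefore
\[
i(x)\leq[E_1:\Q]\cdot|A_x|,
\]
and the next lemma proves Proposition \ref{Prop:Z}(a). It is in the spirit of the bounds for Galois orbits in \cite{UY}.

Let $W=\h^{1,-1}\cap(\h_x\otimes K)$ and $\Lambda=W\cap(\h_{\Z,x}\otimes\OO_K)$. This is a lattice in a definite Hermitian space over $K$. If $(z,s)\in\mathcal G$ and $\ia$ is the ideal of $s$, then (\ref{eq:pair}) gives
\begin{equation}\label{eq:lattice}
z\Lambda=(\ia/\bar\ia)\,\Lambda.
\end{equation}

\begin{Lemma}\label{Lem:bounded}
The order of $A_x$ is bounded independently of $x$.
\end{Lemma}

\begin{proof}
Each $z$ preserves the definite lattice $\h^{0,0}\cap\h_{\Z,x}$. By (\ref{eq:lattice}), conjugation by $z$ preserves the definite lattice $\End_{\OO_K}(\Lambda)$. So $\mathcal G$ acts on these two lattices through a finite group. By Minkowski's theorem, its order is bounded in terms of $\dim\h$. It thus suffices to bound the image in $\Cl(K)$ of the kernel of this action.

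For $(z,s)$ in the kernel we have $z\in T(\Q)$, so $z=\beta/\bar\beta$ for some $\beta\in K^*$. Replacing $s$ by $s/\beta$, we may assume that $r(s)$ stabilises $\hat\h_x$. Then $\ia=\bar\ia$. The class of $\ia$ is therefore the product of those ramified primes $\mathfrak l$ at which $s$ has odd valuation.

Let $\mathfrak l$ be such a prime, lying over an odd prime $l$. Then $s/\bar s\equiv-1\bmod\mathfrak l$, so its $l^j$-th powers converge to $-1$ in $K_{\mathfrak l}$. Hence the involution $-1\in T(\Q_l)$ stabilises $\h_{\Z,x}\otimes\Z_l$.

For $l$ outside a finite set which depends only on $\h_\Z$, this lattice defines a semisimple model of $\mathbf G$ over $\Z_l$. The connected centraliser of the involution is then reductive over $\Z_l$ \cite[A.8.10, A.8.12]{CGP}. Its central torus therefore splits over an unramified extension of $\Q_l$. But the centraliser has Lie algebra $\h^{0,0}$, so its central torus contains $T$, which is ramified at $l$. Thus $l$ belongs to a fixed finite set, and the lemma follows.
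\end{proof}

\section{Threefolds}
\label{s:three}

We now take $n=3$ and prove Proposition \ref{Prop:Z}(b). The list in the following proof is that of Gross \cite{Gr} and of Friedman and Laza \cite{FL}.

\begin{Lemma}\label{Lem:list}
One can choose the canonical ideal $\h$ so that $\dim W\in\{1,3,6,9,15,27\}$.
\end{Lemma}

\begin{proof}
The line $\omega$ is a highest weight line, so it generates an irreducible $\g_\C$-module $V$. This module is constant on the universal cover of $Z$. It is defined over each of the fields $K_x$, and hence over $\Q$. Thus $V$ is a Hodge substructure containing $H^{3,0}$ and $H^{0,3}$, and the cup product makes it symplectic.

Write $V=\bigotimes V_j$ over the simple factors $\s_j$ which act non-trivially. Each $V_j$ is self-dual and graded, and its top piece is a line. Let $n_j\geq1$ be the difference between its highest and lowest degree. Then $\sum n_j=3$. If $n_j=1$, then $\dim V_j=2$ and $\s_j=\mathfrak{sl}_2$.

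If there are several factors, the $n_j$ are $(1,1,1)$ or $(1,2)$. In the second case $V_2$ is orthogonal, so $\dim V_2\neq2$. Let $\h_\C$ be the sum of the $\s_j$ with $\dim V_j=2$. It is defined over $\Q$ and canonical, and it maps $\omega$ into $\Fil^2$. Here $\dim W$ is 3 or 1.

If there is one factor, it is the unique Hermitian ideal. The highest weight of $V$ is $m$ times the fundamental weight attached to the maximal parabolic subalgebra $\Fil^0\h$. Self-duality means that the Hermitian domain is of tube type. If this domain has rank $\nu$, then $n_1=m\nu$, so $\nu$ is 1 or 3. The possible types are $A_1$, $C_3$, $A_5$, $D_6$ and $E_7$. The domains have dimension 1, 6, 9, 15 and 27, respectively.
\end{proof}

\begin{Lemma}\label{Lem:three}
Let $K\neq\Q(\sqrt{-3})$, and let $\Lambda$ be an $\OO_K$-lattice in a $K$-vector space $W$ of odd dimension $d$. Let $\Gamma\subset\mathrm{GL}(W)$ contain $K^*$ with finite index. Assume that $z\Lambda=\mathfrak b_z\Lambda$ for each $z\in\Gamma$, with a fractional ideal $\mathfrak b_z$. Then the 3-part of the group of classes $[\mathfrak b_z]$ has order at most $d$.
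\end{Lemma}

\begin{proof}
Passing to a Sylow subgroup, we may assume that $\Gamma/K^*$ is a 3-group. An element of $\Gamma$ has finite order exactly when its determinant is a root of unity. These elements form a finite normal subgroup. The group $\mu_K$ of roots of unity has order prime to 3, so this subgroup is $\mu_K\times\Gamma_0$ for a 3-group $\Gamma_0$. The map $z\mapsto[\mathfrak b_z]$ factors through $\Delta=\Gamma/K^*\Gamma_0$. We shall prove $|\Delta|\leq d$.

A non-trivial irreducible $K$-representation of $\Gamma_0$ is a vector space over $K(\zeta_3)$, via a central element of order 3 in its image. So it has even dimension, and therefore $W_0=W^{\Gamma_0}\neq0$. Commutators in $\Gamma/\Gamma_0$ lie in $\mu_K$. They define a pairing on a 3-group with values in $\mu_K$, which must be trivial. Hence $\Gamma$ acts on $W_0$ by commuting semisimple operators. These span a space of dimension at most $\dim W_0$.

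Let $z$ have order $m>1$ in $\Delta$, and write $z^m\in\lambda\Gamma_0$ with $\lambda\in K^*$. If $\lambda=\beta^3$, then $z^{m/3}/\beta\in\Gamma_0$, contrary to the choice of $m$. So $\lambda$ is not a cube, and $t^m-\lambda$ is irreducible over $K$. Hence $z$ has trace zero on $W_0$. The trace pairing now shows that representatives of $\Delta$ are linearly independent on $W_0$. Thus $|\Delta|\leq\dim W_0\leq d$.
\end{proof}

Choose $\h$ as in Lemma \ref{Lem:list}. Discard the finitely many $x$ with $K\subset E_1(\sqrt{-3})$. Let $\Gamma$ be generated by $K^*$ and the restrictions $z|_W$ for $(z,s)\in\mathcal G$. We saw in the proof of Lemma \ref{Lem:bounded} that $\Gamma/K^*$ is finite.

By (\ref{eq:lattice}), the classes $[\mathfrak b_z]$ form the group $A_x^2$. If $\dim W$ is odd, we apply Lemma \ref{Lem:three} to $\Lambda$. If $\dim W=6$, we apply it to $\bigwedge^2\Lambda$, which has rank 15 and gives the group $A_x^4$. In all cases the 3-part of $A_x$ has order at most 27.

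It remains to remove the factor $[E_1:\Q]$. Since $K\not\subset E_1$, some $\tau_0\in\Gal(\Qb/E_1)$ is non-trivial on $K$. It acts on $\Cl(K)$ by inversion. Its commutators with $\Gal(\Qb/K)$ lie in $\Gal(\Qb/E_1K)$, so the image of this group contains $\Cl(K)^2$. If $F_x\subset H_K$, the image of $\Gal(\Qb/E_1KF_x)$ therefore contains the 3-part of $\Gal(H_K/KF_x)$. This 3-part thus lies in $A_x$, and $81\nmid i(x)$. The proofs of Proposition \ref{Prop:Z} and Theorem \ref{Thm:class} are complete. \qed

\section{Geometric realisations}
\label{s:real}

To prove Theorem \ref{Thm:neg} in weight 4, we need class groups of 3-rank at least 4 together with a splitting condition. Levin, Yan and Wiljanen \cite{LYW} found infinitely many of 3-rank at least 5, and their construction allows such a condition.

\begin{Lemma}\label{Lem:rank}
Every sufficiently large prime $p$ splits in infinitely many imaginary quadratic fields whose class group has 3-rank at least 5.
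\end{Lemma}

\begin{proof}
The fields of \cite[Thm.~1]{LYW} are $\Q(\sqrt{g(t)})$ for a fixed squarefree polynomial $g$. By the proof of \cite[Thm.~3]{LYW}, they arise from \cite[Thm.~5]{LYW}, a form of Hilbert irreducibility. It yields infinitely many fields of the required 3-rank with $t\in\Q$ close to prescribed values at the places of a finite set $S_0$. Its hypothesis remains true if we add a prime to $S_0$ and prescribe any value there. For large $p\notin S_0$, Weil's bound gives an integer $t_p$ such that $g(t_p)$ is a non-zero square modulo $p$. We prescribe the value $t_p$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:neg}]
Put $n=k-1$. Choose $p$ large enough for Theorem \ref{Thm:class} and Lemma \ref{Lem:rank}, and let $c$ be the resulting constant. For a field $K$ in which $p$ splits, take $F$ and $f_\psi$ from Lemma \ref{Lem:forms}. Suppose that $X$ has degree at most $\delta$, CM by $K$ and $F_X\subset F$. Then $F_X\subset H_K$, so $p$ is unramified in $F_X$. Moreover
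\[
|\Cl(K)[n]|=[H_K:KF]\quad\text{divides}\quad i(X).
\]
If $n=3$, take $K$ from Lemma \ref{Lem:rank} with $|\mathrm{disc}\,K|>c$. Then $3^5\mid i(X)$, contradicting Theorem \ref{Thm:class}(b).

If $n$ is even, take $K=\Q(\sqrt{-m})$, where $m$ is squarefree with $t$ prime factors, $2^{t-1}>c$, and $-m$ is a non-zero square modulo $p$. There are infinitely many such fields. Genus theory gives $i(X)\geq2^{t-1}$, contradicting Theorem \ref{Thm:class}(a).
\end{proof}

\begin{Remark}
The same argument covers an even weight $k\geq6$ if, for arbitrarily large $p$, the order of $\Cl(K)[k-1]$ is unbounded among the fields in which $p$ splits. The Cohen--Lenstra heuristics predict this, but we have no proof.
\end{Remark}

\begin{Remark}
In the cases $\dim W\leq3$ of Lemma \ref{Lem:list}, our proof gives $9\nmid i(x)$. The value $i(X)=3$ is attained by the Weil restrictions of \cite{CS}. Hence, under the assumptions of Theorem \ref{Thm:class}(b), the index can be divisible by 9 for infinitely many $K$ only if some subfamily has an irreducible tube domain of rank 3 as its Hermitian factor. A realisation over $\Q$ of the weight 4 form for $\Q(\sqrt{-4027})$ would have $i(X)=9$. This suggests that it could only be sporadic. Our method cannot exclude a single field, and that case remains open.
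\end{Remark}

\end{document}
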